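\documentclass{amsart}
\usepackage[T2A,T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb{C}}\def\BF{\mathbb{F}}\def\BN{\mathbb{N}}
\def\BQ{\mathbb{Q}}\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}\def\DD{\mathcal{D}}\def\CK{\mathcal{K}}
\def\CL{\mathcal{L}}\def\CO{\mathcal{O}}\def\CP{\mathcal{P}}
\def\CR{\mathcal{R}}\def\CS{\mathcal{S}}\def\CT{\mathcal{T}}
\def\CV{\mathcal{V}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\bd{\mathbf{d}}
\def\bk{\mathbf{k}}\def\bn{\mathbf{n}}
\def\bell{\boldsymbol{\ell}}\def\bs{\boldsymbol{\varsigma}}
\def\sm{\mathsf{m}}
\def\GL{\mathrm{GL}}\def\Gr{\mathrm{Gr}}\def\Rep{\mathrm{Rep}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\loc{\mathrm{loc}}
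\def\soft{{\fontencoding{T2A}\selectfont\CYRSFTSN}}
\def\hard{{\fontencoding{T2A}\selectfont\CYRHRDSN}}

\begin{document}

\title[Hall algebras and Coulomb branches via leading terms]
{$K$-theoretic Hall algebras and Coulomb branches via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jindal and Negu\c{t} that the shifted double of the loop-nilpotent $K$-theoretic Hall algebra of a quiver maps onto the Coulomb branch algebra. One statement about leading terms of difference operators determines the Hall algebra, its shuffle model and the Coulomb branch. The argument needs a weaker genericity assumption than the original one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two algebras attached to a quiver}

Let $Q$ be a quiver with vertex set $I$. Let $T$ be a torus with representation ring $R$, equipped with a character $q$ and a character $t_\alpha$ for each arrow $\alpha$. The gauge theory of $Q$ leads to two $R$-algebras:
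\begin{itemize}[leftmargin=*]
\item on the Higgs side, the loop-nilpotent $K$-theoretic Hall algebra $\CK$ of the tripled quiver with potential (\cite{P,JN1});
\item on the Coulomb side, the algebra $\CA_{\bd|\bk,\bell}$ of \cite{BFN1,BFN2}, which depends on a dimension vector $\bd$ and on framing vectors $\bk,\bell$.
\end{itemize}
Jindal and Negu\c{t} identify $\CK$ with a shuffle algebra $\CS^+$, use $\CS^+$ to define the shifted double of $\CK$, and map this double onto $\CA_{\bd|\bk,\bell}$ (\cite[Theorem 1.1]{JN1}). They work under a genericity condition called Assumption \soft. We reprove their theorem under the weaker condition that they call the geometric assumption:
\begin{equation}\label{eqn:geometric}
q\neq 1,\qquad t_\alpha\notin q^{\BZ}\ \text{ for every loop }\alpha .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eqn:geometric}. Then $\CK\cong\CS^+$, and for all $\bd,\bk,\bell\in\BN^I$ the shifted double $\CS^{\bd^\vee-\bk-\bell}$ of $\CK$ admits a surjective homomorphism of $R$-algebras
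\[
\CS^{\bd^\vee-\bk-\bell}\twoheadrightarrow\CA_{\bd|\bk,\bell}.
\]
\end{theorem}

The weaker hypothesis confirms the hope expressed after \cite[Proposition 2.2]{JN1}. The double is recalled in Section \ref{sec:double}. Two details of its printed definition must be adjusted for the theorem to hold, namely one constant and the meaning of the Cartan part over $\BZ$; see Remarks \ref{rem:definition} and \ref{rem:power sums}.

\subsection{Leading terms for the Higgs branch}

The proof is organized around explicit $q$-difference operators $\sm_\lambda$, indexed by the coweights $\lambda$ of the gauge group. In terms of them, the homomorphism from the shuffle algebra to difference operators reads
\begin{equation}\label{eqn:intro}
\Phi(E)=\sum_{\lambda}\frac{E(X_\lambda)}{\Delta_\lambda}\,\sm_\lambda ,
\end{equation}
where $X_\lambda$ is a union of geometric progressions of lengths $\lambda$. Our main observation is that \emph{$\Delta_\lambda$ is the Euler class of the normal bundle to the locus in the commuting variety where the loops have Jordan type $\lambda$}. The self-intersection formula then shows that every non-zero class in $\CK$ gives an operator with leading term $h\,\sm_\lambda$, where $h$ is a non-zero Laurent polynomial.

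Proposition \ref{prop:key} says that all such leading terms are already attained by polynomials in certain elements $e_{\bn,g}$. So $\CK$ embeds in the shuffle algebra and is generated by the $e_{\bn,g}$. The same criterion applies to $\CS^+$.

\subsection{Leading terms for the Coulomb branch}

By fixed point localization, elements of $\CA_{\bd|\bk,\bell}$ also have leading terms of the form $h\,\sm_\lambda$. Hence Proposition \ref{prop:key} gives surjectivity too. Besides standard equivariant $K$-theory (\cite[Chapter 5]{CG}), we quote only the constructions of the algebras involved. These include dimensional reduction for $\CK$ and the localization homomorphism for $\CA_{\bd|\bk,\bell}$.

\subsection{Relation to previous work}

The only earlier proof in $K$-theory that we know of is that of \cite{JN1}. It obtains injectivity from topological $K$-theory and two applications of Thomason's localization theorem. It bounds the image of $\CK$ using two families of test subvarieties, and needs Assumption \soft\ to combine the two bounds. Appendix B replaces both steps by one Euler class computation. The combinatorial inequality used in \cite{JN1} to show that $\CS^+$ is an algebra is replaced by Lemma \ref{lem:product}. We also prove the two theorems that \cite{JN1} imports on the Coulomb side: the existence of $\Phi$, and generation by minuscule monopole operators.

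Several ingredients are borrowed.
\begin{itemize}[leftmargin=*]
\item The algebra $\CS^+$ and the elements $e_{\bn,g}$ come from \cite{N2,JN1}. So does the merging of two geometric progressions at the end of Appendix A.
\item The Jordan stratification is used in \cite{JN1} to prove torsion-freeness. Stratifications are used to find generators of nilpotent Hall algebras in \cite{SV}, and deducing injectivity from Euler classes of strata is the method of Atiyah and Bott \cite{AB}. The parallel between Jordan types and orbits in the affine Grassmannian is due to Lusztig \cite{L}.
\item Up to normalization, $\Phi$ is the homomorphism of \cite{GKLO,FT2,FrT,Ts}. We only shorten its verification, by means of the identity \eqref{eqn:cocycle}.
\item On the Coulomb side, Proposition \ref{prop:key} is the known argument for generation by minuscule monopole operators (\cite[Section 6]{BFN1}, \cite{BDG,FT2,W}; see also \cite{DK,SS}). Our point is that it also governs $\CK$ and $\CS^+$.
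\end{itemize}

In cohomology, the theorem is proved in \cite{JN2} under the analogue of Assumption \soft. Muthiah and Weekes \cite{MW} identify a rational shuffle algebra, defined so that $\Phi$ sends it into the Coulomb branch, with a limit of positive parts of quantized zastava algebras. Our Appendix A is close to their point of view. Botta and Tamagni \cite{BT} construct a map from the cohomological Hall algebra to the Coulomb branch geometrically, and extend it to a surjection from a shifted Yangian.

\section{The Higgs branch}\label{sec:higgs}

\subsection{Quivers}

The quiver $Q$ is finite, and may have loops and multiple arrows. Put $\BF=\mathrm{Frac}(R)$. The framing parameters $\sigma_{i1},\dots,\sigma_{ik_i}$ and $\tau_{i1},\dots,\tau_{i\ell_i}$ are arbitrary characters of $T$. To make them independent variables, one enlarges $T$.

We assume \eqref{eqn:geometric} throughout. As a non-trivial character, $q$ has infinite order. Assumption \soft\ does imply \eqref{eqn:geometric}: for a loop $\alpha$ it forbids $(t_\alpha q^{-1})^x=t_\alpha^y$ with $(x,y)\neq(0,0)$, whereas $t_\alpha=q^m$ would give the solution $(m,m-1)$.

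Let $\bs^i$ be the standard basis of $\BZ^I$. Define a bilinear form on $\BZ^I$ and a vector $\bd^\vee$ by
\[
\langle\bs^i,\bs^j\rangle=\delta_{ij}-\#\{\alpha:i\to j\},\qquad
d_i^\vee=\langle\bs^i,\bd\rangle+\langle\bd,\bs^i\rangle .
\]

\subsection{Conventions}

A \emph{monomial} is a character of $T$ times a Laurent monomial in auxiliary variables. If $H=\sum n_\chi\chi$ is an integer combination of monomials, we write $H^*=\sum n_\chi\chi^{-1}$. If the monomial $1$ does not occur in $H$, we have a non-zero rational function
\[
\Lambda(H)=\prod_\chi(1-\chi)^{n_\chi}.
\]
An \emph{alphabet} of size $\bn\in\BN^I$ is a tuple $X=(X_i)_{i\in I}$, where $X_i$ is a sum of $n_i$ monomials, called the letters of color $i$. We set
\[
G(X,Y)=\sum_{i\in I}X_iY_i^*,\qquad
N(X,Y)=\sum_{\alpha:i\to j}t_\alpha X_iY_j^*,\qquad B=N-G .
\]
These forms are sesquilinear; for instance $B(X,qY)=q^{-1}B(X,Y)$.

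Given $\bd\in\BN^I$, let $J=\{(i,a): i\in I,\ 1\le a\le d_i\}$ and $\CP=R[w_u^{\pm1}]_{u\in J}$. The group $S_\bd=\prod_iS_{d_i}$ acts on both. Let $W$ be the alphabet with $W_i=\sum_aw_{ia}$. For $\lambda\in\BZ^J$, put $|\lambda|=(\sum_a\lambda_{ia})_{i\in I}$ and let $S_\lambda\subseteq S_\bd$ be the stabilizer. Write
\[
[m]=1+q+\dots+q^{m-1}\ \text{ if }m>0,\qquad [m]=0\ \text{ if }m\le0 .
\]
For $\lambda\in\BN^J$, we let $X_\lambda$ be the alphabet of size $|\lambda|$ given by
\[
(X_\lambda)_i=\sum_{a}[\lambda_{ia}]\,w_{ia}.
\]
Subsets of $J$ are identified with their indicator functions in $\BN^J$.

\subsection{$K$-theoretic Hall algebras}

For $\bn\in\BN^I$, let $V_i=\BC^{n_i}$. The group $T\times\GL_\bn$ acts on
\[
\Rep_\bn=\bigoplus_{\alpha:i\to j}t_\alpha^{-1}\Hom(V_i,V_j)\ \oplus\ \bigoplus_{i\in I}q\,\End(V_i),
\]
whose points we write as $(\alpha,\omega)$. Let $Z_\bn\subset\Rep_\bn$ be the locus where each $\omega_i$ is nilpotent and $\omega_j\alpha=\alpha\omega_i$ for each $\alpha:i\to j$. The loop-nilpotent Hall algebra is
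\[
\CK=\bigoplus_{\bn\in\BN^I}\CK_\bn,\qquad \CK_\bn=K^{T\times\GL_\bn}(Z_\bn),
\]
where $K$ is the Grothendieck group of equivariant coherent sheaves.

To multiply classes of degrees $\bn'$ and $\bn''$, fix a subspace $V'\subset V$ of dimension $\bn'$ with quotient $V''$ of dimension $\bn''$. Let $P\subset\GL_\bn$ and $\Rep_P\subset\Rep_\bn$ consist of the elements that preserve $V'$. Pull the two classes back to the preimage of $Z_{\bn'}\times Z_{\bn''}$ in $\Rep_P$. There, $\omega\alpha-\alpha\omega$ is a section of $\bigoplus_{\alpha:i\to j} qt_\alpha^{-1}\Hom(V_i'',V_j')$. Tensor with its Koszul complex, and push forward along $\GL_\bn\times^P\Rep_P\to\Rep_\bn$.

This is the dimensionally reduced form of the definition by matrix factorizations (\cite{I,To}, \cite[Section 3.2]{P}). The line bundle twist in the product is normalized so as to give the shuffle kernel of \cite{JN1}.

\subsection{Big shuffle algebras}

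Let $\CV^+=\bigoplus_\bn\CV_\bn$, where $\CV_\bn=K^{T\times\GL_\bn}(\Rep_\bn)$ is the ring of color-symmetric Laurent polynomials over $R$ in an alphabet $z=(z_{i1}+\dots+z_{in_i})_{i\in I}$. The shuffle product is
\begin{equation}\label{eqn:shuffle}
(E*E')(z)=\sum_{X+Y=z}E(X)\,E'(Y)\,\Lambda\big(\Gamma(X,Y)\big),
\end{equation}
where the sum is over the splittings of $z$ into alphabets of the required sizes, and
\[
\Gamma(X,Y)=N(X,Y)+q^{-1}N(Y,X)+(q^{-1}-1)G(X,Y).
\]

The direct image $\iota:\CK\to\CV^+$ is an algebra homomorphism. Indeed, let $X,Y$ be the characters of $V',V''$. The Koszul complex contributes $\Lambda(q^{-1}N(Y,X))$, and the inclusion $\Rep_P\subset\Rep_\bn$ contributes $\Lambda(N(X,Y)+q^{-1}G(X,Y))$. The push-forward from $\GL_\bn/P$ divides by $\Lambda(G(X,Y))$ and sums over splittings.

For $g\in\CV_\bn$, the class $g\cdot[\CO_{\{\omega=0\}}]\in\CK_\bn$ is sent by $\iota$ to
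\[
e_{\bn,g}=g(z)\,\Lambda\big(q^{-1}G(z,z)\big).
\]
Let $\bar\CS=\bigoplus_\bn\bar\CS_\bn$ be the $R$-subalgebra of $\CV^+$ generated by all the $e_{\bn,g}$. Thus
\begin{equation}\label{eqn:easy}
\bar\CS\subseteq\iota(\CK).
\end{equation}

\subsection{Small shuffle algebras}

For $\lambda\in\BN^J$, set
\[
\Pi_\lambda=\prod_{u\in J}\prod_{c=1}^{\lambda_u}(1-q^{-c})
\prod_{\alpha:i\to j}\ \prod_{a,b}\
\prod_{\substack{0\le r<\lambda_{ia},\ 0\le s<\lambda_{jb}\\ r\neq s}}
\Big(1-t_\alpha\, q^{\,r-s-\delta_{r>s}}\frac{w_{ia}}{w_{jb}}\Big).
\]
The following is \cite[Definition 2.5]{JN1}, with the multiplicities written out.

\begin{definition}
The space $\CS^+\subset\CV^+$ consists, in degree $\bn$, of those $E$ such that $\Pi_\lambda$ divides $E(X_\lambda)$ in $\CP$ for all $\lambda\in\BN^J$ with $|\lambda|=\bn$. Here we take $\bd=\bn$, so that every composition of $\bn$ occurs.
\end{definition}

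One may impose these conditions only over $\BF$, and only when one entry of $\lambda$ is $2$ and the others are at most $1$. This gives the wheel conditions of \cite{N1}, which define a subalgebra $\CS^+_\loc\subset\CV^+\otimes_R\BF$ containing $\CS^+$. The next two theorems are proved in Appendices A and B, respectively.

\begin{theorem}\label{thm:shuffle}
We have $\CS^+=\bar\CS$.
\end{theorem}

\begin{theorem}\label{thm:hall}
The map $\iota$ is injective, and its image is $\bar\CS$.
\end{theorem}

\section{Doubles}\label{sec:double}

\subsection{The localized double}

Let $\CS^-\subset\CS^-_\loc$ be the opposite algebras of $\CS^+\subset\CS^+_\loc$, graded by $-\BN^I$. Let $e_{i,r}=z_{i1}^r\in\CS^+_\loc$, of degree $\bs^i$. The copies of $e_{i,r}$ and $e_{\bn,g}$ in $\CS^-_\loc$ are denoted by $f_{i,r}$ and $f_{\bn,g}$.

Fix $\ba,\bb\in\BZ^I$. Following \cite[Subsection 3.2]{JN1}, the $\BF$-algebra $\CS_\loc^{\ba-\bb}$ is generated by the algebras $\CS^\pm_\loc$ and $\BF[\kappa_i^\pm,p_{i,r},c_{i,r}]_{i\in I,\,r\ne0}$, subject to the following relations. The $c_{i,r}$ are central. For $E\in\CS_\loc^\pm$ of degree $\bn\in\pm\BN^I$,
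\begin{gather}
\kappa_i^+E=q^{-\langle\bs^i,\bn\rangle}E\kappa_i^+,\qquad
\kappa_i^-E=q^{\langle\bn,\bs^i\rangle}E\kappa_i^-,\label{eqn:rel kappa}\\
[p_{i,r},E]=\pm(1-q^r)\Big(\sum_az_{ia}^r\Big)E.\label{eqn:rel p}
\end{gather}
Finally,
\begin{equation}\label{eqn:rel ef}
[e_{i,r},f_{j,s}]=\frac{\delta_{ij}}{\gamma_i}\Big(\text{coefficient of }x^{-r-s}\text{ in }x^{-b_i}\varphi_i^-(x)-x^{-a_i}\varphi_i^+(x)\Big),
\end{equation}
where $\gamma_i=(1-q^{-1})\prod_{\alpha:i\to i}(1-t_\alpha)(1-t_\alpha/q)$ and
\begin{gather*}
\varphi_i^\pm(x)=\kappa_i^\pm\exp\Big(\sum_{r>0}\frac{\theta_{i,\pm r}}{r\,x^{\pm r}}\Big),\\
\theta_{i,r}=(1+q^{-r})p_{i,r}-\sum_{\alpha:i\to j}t_\alpha^{-r}p_{j,r}-\sum_{\alpha:j\to i}(t_\alpha/q)^rp_{j,r}-c_{i,r}.
\end{gather*}
Under Assumption \hard\ of \cite{N1,JN1}, these relations present a shifted Drinfeld double in the bialgebra sense. We use only the presentation.

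\subsection{The integral double}

The shifted double $\CS^{\ba-\bb}$ of $\CK\cong\CS^+$ is the $R$-subalgebra of $\CS^{\ba-\bb}_\loc$ generated by $\CS^+$, $\CS^-$ and the coefficients of the series
\begin{equation}\label{eqn:cartan}
\exp\Big(-\sum_{r>0}\frac{p_{i,\pm r}\,x^r}{r}\Big),\qquad i\in I.
\end{equation}
As in \cite{JN1}, we take $a_i=\langle\bs^i,\bd\rangle-k_i$ and $b_i=\ell_i-\langle\bd,\bs^i\rangle$, so that $\ba-\bb=\bd^\vee-\bk-\bell$.

\begin{remark}\label{rem:definition}
We depart from the printed text of \cite{JN1} in two places. First, the constant in \eqref{eqn:rel p} for $\CS^-_\loc$ appears there as $1-q^{-r}$. This is a misprint, since with that constant the Jacobi identity forces all the commutators \eqref{eqn:rel ef} to vanish.

Second, the integral Cartan part is written there as $R[p_{i,r}]$. If $K$-theory is taken with coefficients in $\BQ$ or $\BC$, this is exactly the ring generated by the coefficients of \eqref{eqn:cartan}, and Theorem \ref{thm:main} applies by extension of scalars. Over $\BZ$ the power sums alone are not enough, by Remark \ref{rem:power sums}.
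\end{remark}

\section{The Coulomb branch}\label{sec:coulomb}

\subsection{Difference operators}

For $\lambda\in\BZ^J$, let $D^\lambda(\cdot)$ denote the substitution $w_u\mapsto q^{\lambda_u}w_u$. We work in the algebra
\[
\DD=\bigoplus_{\lambda\in\BZ^J}\BF(w)\,D^\lambda,\qquad D^\lambda h=D^\lambda(h)\,D^\lambda,
\]
in which $D^\lambda$ has degree $|\lambda|$. For a monomial $\chi$, define $\deg_\lambda\chi$ by $D^\lambda(\chi)=q^{\deg_\lambda\chi}\chi$. For $H=\sum n_\chi\chi$, put $H^{[\lambda]}=\sum n_\chi[\deg_\lambda\chi]\,\chi$. Every monomial of $H^{[\lambda]}$ involves some $w_u$, so we may define
\[
\sm_\lambda=\Lambda\big(M^{[\lambda]}\big)D^\lambda,\qquad\text{where}\quad
M=B(W,W)+\sum_{i,s}\sigma_{is}^{-1}W_i+\sum_{i,s}\tau_{is}W_i^* .
\]
Call the elements $w_{ia}-q^cw_{ib}$, for $a\ne b$ and $c\in\BZ$, the \emph{root factors}. Let $\CP'$ be obtained from $\CP$ by inverting them.

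\begin{lemma}\label{lem:product}
\textup{(a)} If $\deg_\mu\chi\cdot\deg_\nu\chi\ge0$ for all monomials $\chi$ of $M$, then $\sm_\mu\sm_\nu=\sm_{\mu+\nu}$.

\textup{(b)} The subspace $\bigoplus_\lambda\CP'\sm_\lambda$ is a subring of $\DD$.
\end{lemma}

\begin{proof}
We have $\sm_\mu\sm_\nu=\Lambda(H)\sm_{\mu+\nu}$, where a term $n_\chi\chi$ of $M$ contributes
\[
n_\chi\big([r]+q^r[s]-[r+s]\big)\chi,\qquad r=\deg_\mu\chi,\quad s=\deg_\nu\chi,
\]
to $H$. The expression in parentheses vanishes if $rs\ge0$. It always has non-negative coefficients, because $0\le c<r+s$ implies $0\le c<r$ or $r\le c<r+s$. The only monomials with $n_\chi<0$ are the $w_{ia}/w_{ib}$, so $\Lambda(H)\in\CP'$. Finally, $\CP'$ is stable under all $D^\lambda(\cdot)$.
\end{proof}

\subsection{The Finkelberg--Frassek--Tsymbaliuk homomorphism}

Put
\begin{align*}
C^+(X,W)&=B(X,W-X)-q^{-1}G(X,X)+\sum_{i,s}\sigma_{is}^{-1}X_i,\\
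C^-(X,W)&=q^{-1}B(W-X,X)-q^{-1}G(X,X)+q^{-1}\sum_{i,s}\tau_{is}X_i^* .
\end{align*}
Expanding by sesquilinearity gives, for either sign,
\begin{equation}\label{eqn:cocycle}
C^\pm(X,W)+C^\pm\big(Y,W+(q-1)X\big)=C^\pm(X+Y,W)+\Gamma(X,Y).
\end{equation}
Note that $W+(q-1)X_\lambda=D^\lambda(W)$ for $\lambda\in\BN^J$.

The monomial $1$ does not occur in $C^\pm(X_\lambda,W)$. This is clear for the framing terms, and follows from \eqref{eqn:geometric} for the terms coming from $N$. The terms coming from $G$ add up to $-G(X_\lambda,D^\lambda(W))$ and $-q^{-1}G(W,X_\lambda)$ respectively, and in these the monomials free of $w$ are negative powers of $q$. So we may put $\rho^\pm_\lambda=\Lambda(C^\pm(X_\lambda,W))$, and define for $E\in\CV_\bn\otimes_R\BF$ the $S_\bd$-invariant operators
\begin{equation}\label{eqn:phi}
\Phi^+(E)=\sum_{\lambda\in\BN^J,\,|\lambda|=\bn}E(X_\lambda)\,\rho^+_\lambda\,D^\lambda,\qquad
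\Phi^-(E)=\sum_{\lambda\in\BN^J,\,|\lambda|=\bn}D^{-\lambda}\,E(X_\lambda)\,\rho^-_\lambda .
\end{equation}

\begin{theorem}[cf.\ \cite{FT2,FrT,Ts}]\label{thm:phi}
The map $\Phi^+$ is a homomorphism and $\Phi^-$ is an anti-homomorphism. Their restrictions to $\CS^\pm_\loc$ extend to a homomorphism $\Phi:\CS_\loc^{\bd^\vee-\bk-\bell}\to\DD$ with $\Phi(p_{i,r})=\sum_aw_{ia}^r$.
\end{theorem}

\begin{proof}
Evaluate \eqref{eqn:shuffle} at $z=X_\lambda$. The letters of $X_\lambda$ are distinct, so no summand has a pole. A summand vanishes if a letter of $X_i$ is $q$ times a letter of $Y_i$. In the remaining summands, $X=X_\mu$ and $Y=D^\mu(X_\nu)$ with $\mu+\nu=\lambda$. For these, \eqref{eqn:cocycle} says that
\[
\rho^\pm_\mu\,D^\mu(\rho^\pm_\nu)=\rho^\pm_\lambda\,\Lambda(\Gamma(X,Y)).
\]
Hence $E\mapsto\sum_\lambda E(X_\lambda)\rho_\lambda^\pm D^\lambda$ is multiplicative for both signs. We obtain $\Phi^-$ by composing with the anti-automorphism of $\DD$ that fixes $\BF(w)$ and inverts each $D^\lambda$. This proves the first claim. Relation \eqref{eqn:rel p} follows by taking power sums in $D^\lambda(W)=W+(q-1)X_\lambda$.

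Next, consider the rational function
\[
\psi_i(x)=\Lambda\Big(B(x,W)+q^{-1}B(W,x)+\sum_s\frac{x}{\sigma_{is}}+\sum_s\frac{\tau_{is}}{qx}\Big),
\]
where $x$ is a single letter of color $i$. The factors in its denominator vanish at $w_{ia}$ and $w_{ia}/q$. Those in its numerator vanish at $w_{jb}/t_\alpha$ for $\alpha:i\to j$, at $t_\alpha w_{jb}/q$ for $\alpha:j\to i$, and at $\sigma_{is}$ and $\tau_{is}/q$. Set $\Phi(c_{i,r})=\sum_s\sigma_{is}^r+\sum_s(\tau_{is}/q)^r$. Let $\Phi(\kappa_i^+)$ and $\Phi(\kappa_i^-)$ be the leading coefficients of $\psi_i$ at $\infty$ and at $0$. Then $\Phi$ sends $x^{-a_i}\varphi_i^+(x)$ and $x^{-b_i}\varphi_i^-(x)$ to the expansions of $\psi_i$ at $\infty$ and at $0$. Up to units of $R$, the two leading coefficients are
\[
\prod_aw_{ia}\prod_{\alpha:i\to j}\prod_bw_{jb}^{-1}
\qquad\text{and}\qquad
\prod_aw_{ia}^{-1}\prod_{\alpha:j\to i}\prod_bw_{jb},
\]
which gives \eqref{eqn:rel kappa}.

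It remains to check \eqref{eqn:rel ef}. Write $D_u,\rho_u^\pm$ for $D^\lambda,\rho_\lambda^\pm$ when $\lambda=\{u\}$. Then
\[
\Phi(e_{i,r})=\sum_{u=(i,a)}w_u^r\rho_u^+D_u,\qquad
\Phi(f_{j,s})=\sum_{v=(j,b)}D_v^{-1}w_v^s\rho_v^- .
\]
If $u\ne v$, then $D_v$ changes $C^+(w_u,W)$ by $(q^{-1}-1)B(w_u,w_v)$, and $D_u$ changes $C^-(w_v,W)$ by the opposite amount. So $D_v(\rho_u^+)D_u(\rho_v^-)=\rho_u^+\rho_v^-$, which says that the summands indexed by $u$ and $v$ commute.

If $u=v$, their commutator is $h_u-D_u^{-1}(h_u)$, where $h_u=w_u^{r+s}\rho_u^+\rho_u^-$. Define $\psi_i^u$ like $\psi_i$, with $W-w_u$ in place of $W$. Then
\[
\rho_u^+\rho_u^-=\frac{\psi_i^u(w_u)}{(1-q^{-1})^2},\qquad
\psi_i(x)=\psi_i^u(x)\,
\frac{\prod_{\alpha:i\to i}\big(1-\frac{t_\alpha x}{w_u}\big)\big(1-\frac{t_\alpha w_u}{qx}\big)}
{\big(1-\frac x{w_u}\big)\big(1-\frac{w_u}{qx}\big)} .
\]
Thus $x^{r+s}\psi_i(x)\,dx/x$ has residue $-\gamma_ih_u$ at $w_u$, and residue $\gamma_iD_u^{-1}(h_u)$ at $w_u/q$. Summing over $u$ and applying the residue theorem gives \eqref{eqn:rel ef}.
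\end{proof}

We have $e_{\bn,g}(X_\lambda)=0$ as soon as some $\lambda_u\ge2$. So only subsets $A\subseteq J$ contribute to $\Phi^\pm(e_{\bn,g})$. For a subset, $C^\pm(X_A,W)+q^{-1}G(X_A,X_A)$ equals $M^{[A]}$ and $q^{-1}M^{[-A]}$, respectively. Therefore
\begin{equation}\label{eqn:monopole}
\Phi^+(e_{\bn,g})=\sum_{|A|=\bn}g(X_A)\,\sm_A,\qquad
\Phi^-(f_{\bn,g})=\sum_{|A|=\bn}g(q^{-1}X_A)\,\sm_{-A}.
\end{equation}
Let $\bar\CA\subset\DD$ be the $R$-algebra generated by these operators and by $\CP^{S_\bd}$.

\subsection{Leading terms}

Order $J$ by color, and within each color by the second index. Order $\BZ^J$ lexicographically. The \emph{leading term} of a non-zero operator is its term with the largest exponent. Leading terms multiply, since the order is compatible with addition.

Call $\lambda$ \emph{dominant} if $\lambda_{i1}\ge\lambda_{i2}\ge\cdots$ for all $i$. The largest element of an $S_\bd$-orbit is the dominant one, and on dominant elements our order refines the dominance order. If an $S_\bd$-invariant operator has leading term $h\,\sm_\lambda$, then $\lambda$ is dominant and $h$ is $S_\lambda$-invariant.

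\begin{proposition}\label{prop:key}
Let $\lambda\in\BZ^J$ be dominant, and let $0\ne h\in\CP^{S_\lambda}$.

\textup{(a)} Some element of $\bar\CA$ of degree $|\lambda|$ has leading term $h\,\sm_\lambda$.

\textup{(b)} If $\lambda\in\BN^J$ and $h$ involves only the $w_u$ with $\lambda_u>0$, then this element can be chosen in $\Phi^+(\bar\CS_{|\lambda|})$.
\end{proposition}

\begin{proof}
For $s\ge1$, put $A_s=\{u:\lambda_u\ge s\}$ and $A_s'=\{u:\lambda_u\le-s\}$, so that $\lambda=\sum_sA_s-\sum_sA_s'$. Each of $A_s$ and $-A'_s$ is obtained by applying to the entries of $\lambda$ a non-decreasing function that vanishes at $0$. So they are all dominant. Moreover, Lemma \ref{lem:product}(a) applies to any two sums of them, because each monomial of $M$ is a character of $T$ times $w_u/w_v$ or $w_u^{\pm1}$. By \eqref{eqn:monopole}, the finite product
\[
g_0(W)\cdot\Phi^+(e_{|A_1|,g_1})\Phi^+(e_{|A_2|,g_2})\cdots\,\Phi^-(f_{|A_1'|,g_1'})\Phi^-(f_{|A_2'|,g_2'})\cdots
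\]
is therefore equal to
\[
g_0(W)\prod_{s\ge1}g_s(q^{s-1}X_{A_s})\,g_s'(q^{-s}X_{A_s'})\cdot\sm_\lambda+\text{lower terms}.
\]
The coefficients of $\sm_\lambda$ so obtained span the $R$-algebra generated by the color-symmetric Laurent polynomials in each of the alphabets $W$, $X_{A_s}$, $X_{A_s'}$.

If a ring contains such polynomials in an alphabet $X$ and in a subalphabet $Y$, then it contains those in $X-Y$. To see this, expand $\Lambda(xX_i)/\Lambda(xY_i)$ and $\Lambda(xX_i^*)/\Lambda(xY_i^*)$ in powers of $x$. So our algebra contains the color-symmetric Laurent polynomials in the variables of each level set of $\lambda$, and these generate $\CP^{S_\lambda}$. This proves (a). In (b) the $A_s'$ are empty and the level set $\{u:\lambda_u=0\}$ is not needed, so we can take $g_0=1$.
\end{proof}

\subsection{Coulomb branches}

Let $\mathbf N$ be the space of framed representations of $Q$ of dimension $\bd$, with weights $q/\chi$ for $\chi$ running over the monomials of $M+G(W,W)$. Let $y$ be a loop coordinate of $T$-weight $q$. The affine Grassmannian of $\GL_\bd$ is the union of the $\GL_\bd[[y]]$-orbits $\Gr^\lambda$, for dominant $\lambda$. Their closure order is the dominance order, and the torus fixed points of $\Gr^\lambda$ are the $y^\mu$ with $\mu\in S_\bd\lambda$.

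Let $\CR\subset\CT$ be the spaces over the affine Grassmannian whose fibers at $[g]$ are $g\mathbf N[[y]]\cap\mathbf N[[y]]\subset g\mathbf N[[y]]$. The algebra $\CA_{\bd|\bk,\bell}$ is the $(\GL_\bd[[y]]\rtimes T)$-equivariant $K$-theory of $\CR$, defined as a direct limit over finite closed unions of orbits. We use two facts from its construction. See \cite[Sections 2, 3, 5]{BFN1} and \cite[Appendix A]{BFN2}, and for $K$-theory \cite[Remark 3.9(3)]{BFN1} and \cite[Section 8]{FT1}.
\begin{itemize}[leftmargin=*]
\item Over $\Gr^\lambda$, the space $\CR$ is a subbundle $\CR_\lambda$ of finite corank in $\CT$. Its equivariant $K$-theory is $\CP^{S_\lambda}$, by restriction to $y^\lambda$.
\item Push forward to $\CT$, restrict to the zero section, expand in fixed point classes, and replace $[y^\mu]$ by $D^\mu$. This defines an algebra homomorphism
\begin{equation}\label{eqn:bfn}
\CA_{\bd|\bk,\bell}\longrightarrow\DD^{S_\bd}.
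\end{equation}
\end{itemize}

\begin{proposition}[cf.\ \cite{BFN1,FT2,W}]\label{prop:coulomb}
The map \eqref{eqn:bfn} is an isomorphism onto $\bar\CA$.
\end{proposition}

\begin{proof}
At $y^\lambda$, the tangent space to $\Gr^\lambda$ has character $G(W,W)^{[\lambda]}$. The fiber of $\CT/\CR$ has weights $q^{c+1}/\chi$ with $-\deg_\lambda\chi\le c<0$, so its dual has character $(M+G(W,W))^{[\lambda]}$. Consider a class supported over a finite closed union of orbits in which $\Gr^\lambda$ is open, and let $h$ be its restriction to $\CR_\lambda$. By the localization formula, the $D^\lambda$-term of its image is
\begin{equation}\label{eqn:bfn leading}
h\cdot\frac{\Lambda\big(G(W,W)^{[\lambda]}\big)}{\Lambda\big((G(W,W)^{[\lambda]})^*\big)}\cdot\sm_\lambda .
\end{equation}
The fraction is a monomial up to sign, and hence a unit of $\CP^{S_\lambda}$.

If $\lambda=\pm A$ for a subset $A\subseteq J$, then $\Gr^\lambda$ is closed and $h$ is arbitrary. So the image contains $\CP^{S_\bd}$ and the operators \eqref{eqn:monopole}, and hence contains $\bar\CA$.

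Now take a non-zero homogeneous class. Choose a minimal finite closed union of orbits from which it comes, and let $\Gr^\lambda$ be the orbit in it with the largest $\lambda$. Then $h\ne0$, by minimality and the excision sequence. So the image of the class is non-zero, with leading term \eqref{eqn:bfn leading}. Proposition \ref{prop:key}(a) lets us cancel this term by subtracting an element of $\bar\CA$.

This process stops, because there is no infinite decreasing sequence of dominant $\lambda$ with fixed $|\lambda|$. Indeed, each $\lambda_{ia}$ is at least the average of $\lambda_{ia},\dots,\lambda_{id_i}$, so the coordinates stabilize one after another.
\end{proof}

The operators \eqref{eqn:monopole} are the operators $E_{\bn,g},F_{\bn,g}$ of \cite{JN1}, up to multiplying $g$ by a monomial and the operator by a unit of $\CP^{S_\bd}$. So our normalization gives the same subalgebra of $\DD$ as theirs.

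\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:shuffle} and \ref{thm:hall}, we have $\CK\cong\CS^+=\bar\CS$. Hence $\CS^{\bd^\vee-\bk-\bell}$ is generated by the $e_{\bn,g}$, the $f_{\bn,g}$ and the coefficients of \eqref{eqn:cartan}. The homomorphism $\Phi$ of Theorem \ref{thm:phi} sends the first two families to the operators \eqref{eqn:monopole}. It sends the series \eqref{eqn:cartan} to $\prod_a(1-xw_{ia}^{\pm1})$, whose coefficients generate $\CP^{S_\bd}$. So its image is $\bar\CA$, which is $\CA_{\bd|\bk,\bell}$ by Proposition \ref{prop:coulomb}.
\end{proof}

\begin{remark}\label{rem:power sums}
Over $\BZ$, one cannot replace \eqref{eqn:cartan} by the $p_{i,r}$. Take one vertex, no arrows, $d=2$, $k=\ell=4$, and all framing parameters equal to $1$. Let $\mathfrak a=(w_1-1,w_2-1)\subset\CP$, and let $\DD$ act on $\BF(w)$. For $n>0$, the operators \eqref{eqn:monopole} send $\CP^{S_2}$ into $\CP^{S_2}\cap\mathfrak a^3$. So the algebra generated by them and the power sums sends $1$ into $R[w_1^r+w_2^r]_{r\in\BZ}+\mathfrak a^3$. This set does not contain $w_1w_2$, as one sees by putting $w_1=w_2=1+\epsilon$ in $(R/2R)[\epsilon]/(\epsilon^3)$.
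\end{remark}

\section{Appendix A: shuffle algebras}

In both appendices we fix $\bn$, and take $\bd=\bn$ with no framing. The letters $\lambda,\mu$ denote elements of $\BN^J$ with $|\lambda|=|\mu|=\bn$. From Section \ref{sec:coulomb} we use only the material up to Proposition \ref{prop:key}, which does not depend on Theorems \ref{thm:shuffle} and \ref{thm:hall}.

\subsection{The denominators}

By \eqref{eqn:phi}, formula \eqref{eqn:intro} holds for $\Phi^+$ with
\[
\Delta_\lambda=\Lambda(L_\lambda),\qquad L_\lambda=M^{[\lambda]}-C^+(X_\lambda,W).
\]
Put $H^N_\lambda=N(X_\lambda,W)-N(W,W)^{[\lambda]}$ and $H^G_\lambda=G(X_\lambda,W)-G(W,W)^{[\lambda]}$. Then
\begin{equation}\label{eqn:conormal}
L_\lambda=N(X_\lambda,X_\lambda)-H^N_\lambda+(q^{-1}-1)G(X_\lambda,X_\lambda)+H^G_\lambda .
\end{equation}
Consider a term $t_\alpha w_u/w_v$ of $N(W,W)$, or a term $w_u/w_v$ of $G(W,W)$, and write $m=\lambda_u$, $n=\lambda_v$. This term enters $H^N_\lambda$ or $H^G_\lambda$ multiplied by
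\begin{equation}\label{eqn:eta}
\eta_{m,n}=[m]-[m-n]=\sum_{0\le s<\min(m,n)}q^{m-1-s}.
\end{equation}
So it enters $L_\lambda$ multiplied by, respectively,
\begin{align*}
[m][n]^*-\eta_{m,n}&=\sum_{r<s}q^{r-s}+\sum_{r>s}q^{r-s-1}
\qquad(0\le r<m,\ 0\le s<n),\\
(q^{-1}-1)[m][n]^*+\eta_{m,n}&=q^{-n}[m]-[m-n]=\sum_{\max(0,n-m)<c\le n}q^{-c}.
\end{align*}
The first identity is checked separately for each $s$. It follows that
\begin{equation}\label{eqn:delta}
\Delta_\lambda=\Pi_\lambda\prod_{\substack{u\ne v\\ \text{of the same color}}}\
\prod_{\max(0,\lambda_v-\lambda_u)<c\le\lambda_v}\Big(1-\frac{w_u}{q^cw_v}\Big).
\end{equation}
This is a non-zero element of $\CP$, and involves only the $w_u$ with $\lambda_u>0$.

For $0\ne E\in\CV_\bn$, call the largest $\lambda$ with $E(X_\lambda)\ne0$ the \emph{type} of $E$. It exists because $X_{(1,\dots,1)}=W$, and it is dominant because $E$ is color-symmetric.

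\begin{lemma}\label{lem:criterion}
Let $\CL$ be an $R$-module with $\bar\CS_\bn\subseteq\CL\subseteq\CV_\bn$. Suppose that $\Delta_\lambda$ divides $E(X_\lambda)$ whenever $E\in\CL$ has type $\lambda$. Then $\CL=\bar\CS_\bn$.
\end{lemma}

\begin{proof}
Let $E\in\CL$ have type $\lambda$. By \eqref{eqn:intro}, the leading term of $\Phi^+(E)$ is $h\,\sm_\lambda$ with $h=E(X_\lambda)/\Delta_\lambda$. Proposition \ref{prop:key}(b) applies to $h$, and gives $E'\in\bar\CS_\bn$ such that $E-E'\in\CL$ is zero or has smaller type. There are finitely many types, so we conclude by induction.
\end{proof}

\subsection{Generators}

\begin{proof}[Proof of Theorem \ref{thm:shuffle}]
The root factors are primes of the unique factorization domain $\CP$. By \eqref{eqn:geometric}, none of them divides $\Pi_\lambda$.

By \eqref{eqn:monopole} and Lemma \ref{lem:product}(b), the algebra $\Phi^+(\bar\CS)$ lies in the $\CP'$-span of the operators $\sm_\nu$. For $E\in\bar\CS_\bn$, this means that $E(X_\lambda)\in\Delta_\lambda\CP'\subseteq\Pi_\lambda\CP'$ for all $\lambda$. Hence $\Pi_\lambda$ divides $E(X_\lambda)$ in $\CP$. Thus $\bar\CS\subseteq\CS^+$.

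Now let $E\in\CS^+$ have degree $\bn$ and type $\lambda$. Consider the factor of \eqref{eqn:delta} indexed by $u,v,c$, and write $m=\lambda_u$, $n=\lambda_v$. Let $\mu$ be obtained from $\lambda$ by setting $\mu_u=n-c$ and $\mu_v=m+c$. Since
\[
q^c[m]+[n]=q^c[n-c]+[m+c],
\]
the alphabets $X_\lambda$ and $X_\mu$ agree when $w_u=q^cw_v$. As $m+c>\max(m,n)$, the dominant rearrangement of $\mu$ is larger than $\lambda$, so $E(X_\mu)=0$. Our factor therefore divides $E(X_\lambda)$. Up to units, these factors are pairwise non-associate root factors. Since $\Pi_\lambda$ also divides $E(X_\lambda)$, so does $\Delta_\lambda$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\section{Appendix B: $K$-theoretic Hall algebras}

\subsection{The Jordan strata}

For dominant $\lambda$, let $Z_\lambda\subset Z_\bn$ be the reduced locally closed subvariety where $\omega$ has Jordan type $\lambda$. The equations $\omega_j\alpha=\alpha\omega_i$ are linear in $\alpha$. So $Z_\lambda$ is a vector bundle over a nilpotent orbit, and in particular it is smooth.

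Choose a basis $\{x_{u,r}:u\in J,\ 0\le r<\lambda_u\}$ of $V$, compatible with colors. Define $\omega_\lambda$ by $x_{u,r}\mapsto x_{u,r-1}$ and $x_{u,0}\mapsto0$, and let $o_\lambda=(0,\omega_\lambda)\in Z_\lambda$. Giving $x_{u,r}$ the weight $q^rw_u$ defines a homomorphism
\[
\widetilde T=T\times(\BC^*)^J\longrightarrow T\times\GL_\bn
\]
whose image fixes $o_\lambda$. The $\widetilde T$-character of $V$ is $X_\lambda$. So restriction to $o_\lambda$ sends a class $E\in K^{T\times\GL_\bn}(\Rep_\bn)$ to $E(X_\lambda)\in\CP=K^{\widetilde T}(\mathrm{pt})$.

\begin{lemma}\label{lem:stratum}
\textup{(a)} Restriction to $o_\lambda$ is an injection $K^{T\times\GL_\bn}(Z_\lambda)\hookrightarrow\CP$.

\textup{(b)} The conormal space of $Z_\lambda\subset\Rep_\bn$ at $o_\lambda$ has character $L_\lambda$.
\end{lemma}

\begin{proof}
(a) By the Thom isomorphism, the source is the representation ring of the stabilizer of $\omega_\lambda$. This stabilizer is an extension of $T$ by the centralizer of $\omega_\lambda$ in $\GL_\bn$. The centralizer is connected, being the group of units of an algebra, and the rescalings of the Jordan blocks form a maximal torus in it. So the stabilizer is connected, and the image of $\widetilde T$ is a maximal torus. Restriction to a maximal torus is injective on representation rings.

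(b) Let $m=\lambda_u$ and $n=\lambda_v$. A linear map from the block $u$ to the block $v$ that commutes with $\omega_\lambda$ is determined by the image of $x_{u,m-1}$. This image is an arbitrary combination of the $x_{v,s}$ with $s<\min(m,n)$. By \eqref{eqn:eta}, the dual of the space of such maps has character $\eta_{m,n}w_u/w_v$.

Hence the fiber of $Z_\lambda$ over $\omega_\lambda$ has dual character $H^N_\lambda$, and the Lie algebra of the centralizer has dual character $H^G_\lambda$. The cotangent space of $Z_\lambda$ at $o_\lambda$ thus has character $H^N_\lambda+G(X_\lambda,X_\lambda)-H^G_\lambda$. That of $\Rep_\bn$ has character $N(X_\lambda,X_\lambda)+q^{-1}G(X_\lambda,X_\lambda)$. The difference is \eqref{eqn:conormal}.
\end{proof}

\subsection{Injectivity and generators}

\begin{proof}[Proof of Theorem \ref{thm:hall}]
The union $Z_{\le\lambda}$ of the strata $Z_\mu$ with $\mu\le\lambda$ is closed, since our order refines the dominance order. The same holds for $Z_{<\lambda}$. We have the exact sequence
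\[
K^{T\times\GL_\bn}(Z_{<\lambda})\to K^{T\times\GL_\bn}(Z_{\le\lambda})\to K^{T\times\GL_\bn}(Z_\lambda)\to0 .
\]
Let $0\ne\xi\in\CK_\bn$ and $E=\iota(\xi)$. Take the smallest $\lambda$ such that $\xi$ is the direct image of a class $\xi'$ on $Z_{\le\lambda}$. By exactness, $\xi'|_{Z_\lambda}\ne0$. By Lemma \ref{lem:stratum}(a), its restriction $h\in\CP$ to $o_\lambda$ is non-zero.

If $\mu>\lambda$ is dominant, then $o_\mu\notin Z_{\le\lambda}$, so $E(X_\mu)=0$. On the open set $\Rep_\bn\setminus Z_{<\lambda}$, the class $E$ is the direct image of $\xi'|_{Z_\lambda}$ from the smooth closed subvariety $Z_\lambda$. The self-intersection formula and Lemma \ref{lem:stratum}(b) give
\[
E(X_\lambda)=h\,\Delta_\lambda\ne0 .
\]
Thus $E\ne0$, so $\iota$ is injective. Moreover, $E$ has type $\lambda$, and $\Delta_\lambda$ divides $E(X_\lambda)$. In view of \eqref{eqn:easy}, Lemma \ref{lem:criterion} gives $\iota(\CK_\bn)=\bar\CS_\bn$.
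\end{proof}

\end{document}
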